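\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\sC{\mathcal{C}}
\def\sD{\mathcal{D}}
\def\sE{\mathcal{E}}
\def\sL{\mathcal{L}}
\def\sM{\mathcal{M}}
\def\sN{\mathcal{N}}
\def\sV{\mathcal{V}}
\def\sX{\mathcal{X}}
\def\tM{\tilde{\mathcal{M}}}
\def\ER{\textit{ER}}
\def\emb{\hookrightarrow}
\def\imm{\rightsquigarrow}
\def\sm{\smallsetminus}

\title[]{The homeomorphism type of the space of all translation structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hooper's immersive topology turns the set of all pointed surfaces with a translation structure, of any topological type, into a locally compact metrizable space. We determine this space up to homeomorphism. It is the open cone over a Hilbert cube and a $3$-sphere glued along a trefoil knot. The non-compact surfaces form a Hilbert cube with one point removed, and so do the simply connected surfaces. All three spaces are absolute retracts. We also identify the total space of the canonical surface bundle.
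\end{abstract}
\maketitle

\section{Introduction}
A surface carries a {\em translation structure} when it is assembled from open subsets of the plane, glued by translations. Cone points are not part of the surface, and neither completeness nor finite type is assumed. In \cite{Hoo13}, Hooper equipped the set $\sM$ of all such surfaces, each with a basepoint, with the {\em immersive topology}. He proved that $\sM$ is Hausdorff and second countable, and that a lower bound on the injectivity radius at the basepoint defines a compact subset. The subspace of simply connected surfaces is studied further in \cite{Hoo18}, where it is shown to be locally compact and metrizable. To our knowledge, nothing finer has been proved about the local topology of $\sM$, not even that it is locally connected.

The goal of this article is to say exactly which space $\sM$ is. Three examples indicate what the answer must accommodate:
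\begin{itemize}
\item One can delete a variable closed set from a fixed surface. This gives infinite dimensional families resembling hyperspaces, which are typically Hilbert cubes \cite{CS78}.
\item A puncture cannot appear in a torus from nowhere. The tori form an open subset of $\sM$ of dimension four, so $\sM$ is not a Hilbert cube manifold.
\item A huge torus with a small hole near the basepoint is close to the plane with the same hole. The plane can be trimmed from infinity, but the far part of the torus has no edge from which trimming could start. Such {\em cavities} can have any genus, and they are the main difficulty in understanding $\sM$ locally.
\end{itemize}

The finite dimensional part of the answer is due to Hubbard and Pourezza \cite{HP79}, who described the space of closed subgroups of $\R^2$ and found the trefoil knot in it. For the analogous space of hyperbolic surfaces with a base vector, Biringer, Lazarovich and Leitner \cite{BLL} studied connectivity by grafting, and Warakkagun \cite{War} proved path-connectedness. As in \cite{BLL}, we will graft cylinders whose length is allowed to become infinite. A different topology, on pointed translation surfaces with discrete cone points, is used in \cite{BRV} to study random surfaces.

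In \S \ref{sect:background}, we recall the immersive topology and the facts we need about the Hilbert cube. Our results are stated in \S \ref{sect:results}. In \S \ref{sect:approach}, we describe the method and state its three main tools, and \S \ref{sect:outline} is a guide to the proofs.

\section{Translation structures and topologies}
\label{sect:background}
\subsection{The immersive topology}
We identify $\R^2$ with $\C$ and write $B_t$ for the open disk of radius $t$ about $0$. A {\em translation surface} $S$ is a connected surface with a basepoint $o$ and a maximal atlas whose transition maps are locally translations. The set of isomorphism classes is $\sM$, and $\tM \subset \sM$ consists of the simply connected surfaces. The set of pairs $(S,s)$ with $s \in S$ is $\sE$, with projection $\pi:\sE \to \sM$. For $\sX \subset \sM$ we write $\sE_\sX=\pi^{-1}(\sX)$.

By an open or closed {\em disk} we mean a topological disk in a translation surface, with the basepoint in its interior. An {\em immersion} $\iota:D \imm S$ is a continuous map which preserves basepoints and is locally a translation. It is unique if it exists. We write $D \emb S$ if it exists and is injective. The immersive topology on $\sM$ is generated by the sets
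$$\{S: D \imm S\}, \qquad \{S: U \not\imm S\},$$
$$\{S: \exists \iota:D \imm S,~o \in \iota(V)\}, \qquad \{S: \exists \iota:D \imm S,~o \notin \iota(K)\}.$$
Here $D$ is a closed disk, $U$ is an open disk, $V \subset D^\circ$ is open, and $K \subset D$ is closed. The topology on $\sE$ is generated by preimages of open sets under $\pi$ and by the sets $\{(S,s): \exists \iota:D \imm S,~s \in \iota(V)\}$.

\begin{theorem}[Hooper \cite{Hoo13}]
\label{thm:hooper}
\leavevmode
\begin{enumerate}
\item The spaces $\sM$ and $\sE$ are Hausdorff and second countable.
\item The set $\{S: D \emb S\}$ is open for each closed disk $D$, and $\{S: B_t \emb S\}$ is compact for each $t>0$.
\item For each open disk $U$, the map $(S,u) \mapsto \iota_S(u) \in \sE$ is continuous on the set of pairs for which there is an immersion $\iota_S:U \imm S$.
\item The map $\sE \to \sM$ which moves the basepoint of $S$ to $s$, the universal cover map $\sM \to \tM$, and the action of $\mathit{GL}(2,\R)$ on $\sM$ are continuous.
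\end{enumerate}
\end{theorem}

By (2), the {\em embedding radius} $\ER(S)=\sup\{t: B_t \emb S\}$ is a continuous proper map $\sM \to (0,\infty]$. It is infinite only for the plane, and scaling a surface by $t$ multiplies it by $t$. So scaling identifies $\sM$ with the open cone
\begin{equation}
\label{eq:cone}
\big(\sL \times (0,\infty]\big)\big/\big(\sL \times \{\infty\}\big), \qquad \text{where } \sL=\{S: \ER(S)=1\}.
\end{equation}
We call the compact set $\sL$ the {\em link}. Besides $\tM$, three subcones will be important:
\begin{itemize}
\item $\sN$, the non-compact surfaces;
\item $\sD$, the complete surfaces, which are the quotients of $\R^2$ by discrete subgroups;
\item $\sC=\sN \cap \sD$, which consists of the plane and the bi-infinite cylinders.
\end{itemize}
A compact surface is complete, so $\sM=\sN \cup \sD$.

\subsection{The Hilbert cube}
Let $Q=[0,1]^\N$. A {\em $Q$-manifold} is a separable metrizable space locally homeomorphic to open subsets of $Q$. We write AR and ANR for absolute retract and absolute neighborhood retract. A closed subset $Z$ of an ANR $X$ is a {\em $Z$-set} if every map from a cube $[0,1]^n$ to $X$ is a uniform limit of maps missing $Z$. We use the following facts; general references are \cite{Cha76} and \cite{vM89}.
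\begin{enumerate}
\item[(F1)] Being an ANR is a local property which passes to open subsets and retracts. A weakly contractible ANR is an AR, and a weak homotopy equivalence of ANRs is a homotopy equivalence. Sufficiently close maps from a compact space to an ANR are homotopic.
\item[(F2)] (Toru\'nczyk \cite{Tor80}) A compact AR is homeomorphic to $Q$ if any two maps from a cube into it can be uniformly approximated by maps with disjoint images.
\item[(F3)] (Keller) The cube $Q$ is homogeneous. Its closed cone and its suspension are homeomorphic to $Q$.
\item[(F4)] (Anderson--Chapman \cite{AC71}) Two properly homotopic closed embeddings onto $Z$-sets in a $Q$-manifold differ by a homeomorphism of the manifold. In particular, any homeomorphism between $Z$-sets in $Q$ extends to $Q$.
\item[(F5)] In $Q$-manifolds, points are $Z$-sets. Being a $Z$-set is a local property, and it is preserved by finite unions and by products with $\R^2$. The identity is properly homotopic to a map missing any given $Z$-set.
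\item[(F6)] (Chapman) If $X$ and $Y$ are homotopy equivalent $Q$-manifolds, then $X \times [0,1) \cong Y \times [0,1)$.
\item[(F7)] (Wong) A $Q$-manifold $X$ is homeomorphic to $X \times [0,1)$ if, for each compact $A \subset X$, the identity is properly homotopic to a map missing $A$.
\end{enumerate}
Wong did not publish (F7), and we quote it from \cite{Bel}. It is used only at the end of the proof of Theorem \ref{thm:total}.

\section{Main Results}
\label{sect:results}
Our first result concerns the local structure of the spaces. It implies that they are locally contractible.

\begin{theorem}[Retract Theorem]
\label{thm:AR}
The spaces $\sM$, $\sN$ and $\tM$ are absolute retracts.
\end{theorem}

Let $T \subset \bS^3$ be a trefoil knot. Let $Q \cup_T \bS^3$ be the space obtained by attaching $\bS^3$ to $Q$ along an embedding of $T$ onto a $Z$-set in $Q$. By (F4), the choice of embedding does not matter.

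\begin{theorem}[Structure Theorem]
\label{thm:main}
The space $\sM$ is homeomorphic to the open cone over $Q \cup_T \bS^3$. The cone point is the plane, and the cones over $Q$, $\bS^3$ and $T$ are $\sN$, $\sD$ and $\sC$, respectively. Each of $\sN$ and $\tM$ is homeomorphic to $Q$ with one point removed.
\end{theorem}

This identifies the compact sets of Theorem \ref{thm:hooper}. It also shows that the topology of $\sM$ cannot tell the unit disk from a surface of infinite genus.

\begin{corollary}
\label{cor:main}
For each $t>0$, the set $\{S: B_t \emb S\}$ is homeomorphic to the closed cone over $Q \cup_T \bS^3$, and the non-compact surfaces in it form a Hilbert cube. The homeomorphism group of $\sM$ can carry any incomplete surface to any other.
\end{corollary}

Finally, we describe the total space. Its part $\sE_\sD$ is the $6$-manifold of pairs $(\Lambda,z)$ with $\Lambda \subset \C$ a discrete subgroup and $z \in \C/\Lambda$. Let $\eta(S)=\frac12 \min\{1,\ER(S)\}$. Define a continuous map $q:\sE \to \bS^2=\R^2 \cup \{\infty\}$ as follows. The point of $S$ at displacement $v$ from the basepoint, with $|v|<\eta(S)$, is sent to $v/(\eta(S)-|v|)$. All other points are sent to $\infty$.

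\begin{theorem}[The total space]
\label{thm:total}
The space $\sE$ is an ANR, and $\sE_\sN$ is homeomorphic to $\bS^2 \times Q \times [0,1)$. Moreover, $\sE$ is homeomorphic to the space obtained by attaching $\sE_\sD$ to $\bS^2 \times Q \times [0,1)$ along any closed embedding of $\sE_\sC$ onto a $Z$-set whose first coordinate is homotopic to $q|_{\sE_\sC}$.
\end{theorem}

\section{General Approach}
\label{sect:approach}
The main task is to extend maps into $\sM$. We first extend the corresponding family of surfaces, paying no attention to holes which open abruptly. We then repair the family so that it defines a continuous map.

Let $P$ be a locally compact separable metric space. A {\em family} over $P$ is a second countable Hausdorff space $E$ with a map $\pi:E \to P$, a continuous section $o$, and an atlas of the following kind. Each chart is a homeomorphism over $P$ from an open subset of $E$ to an open subset of $P \times \R^2$. Each transition map is locally of the form $(p,z) \mapsto (p,z+v(p))$ with $v$ continuous. The fibers $E_p$ may be disconnected. The component containing $o(p)$ is a point $[E_p] \in \sM$.

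For $x \in E$ and $v \in \R^2$, let $x+v$ be the endpoint of the straight segment with displacement $v$ which starts at $x$ and runs in its fiber, if there is such a segment. The {\em radius} at $x$ is
$$r(x)=\sup\{t: \text{$x+v$ is defined for all $v \in B_t$}\} \in (0,\infty].$$
We call $E$ {\em regular} if $r$ is continuous.

\begin{theorem}[Continuity Criterion]
\label{thm:criterion}
If $r$ is continuous, as a function on $E$, at every point of $E_{p_0}$, then $p \mapsto [E_p]$ is continuous at $p_0$.
\end{theorem}

\begin{theorem}[Extension Theorem]
\label{thm:extension}
Let $A \subset \sM$ be compact, and embed $A$ in $Q$. Then $\sE_A$ extends to a family over an open neighborhood of $A$ in $Q$ whose radius is continuous at every point of $\sE_A$.
\end{theorem}

Let $G \subset E$ be open. A {\em modification of $E$ supported in $G$} is a family $E^*$, with the same section, whose total space is an open subset of $E$ and whose charts agree with those of $E$ outside a closed subset of $E$ contained in $G$.

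\begin{theorem}[Repair Theorem]
\label{thm:repair}
Let $E$ be a family over $P$, and let $o(P) \subset K \subset O \subset E$, where $K$ is closed, $O$ is open, and $\pi|_{\bar O}$ is proper. Let $G \subset E \sm K$ be open. Suppose that each point of $\partial O$ can be joined, by a path in its fiber which avoids $K$, either to a point outside $\bar O$ or to a closed geodesic contained in $G$. Then $E$ has a regular modification $E^*$ supported in $G$ with $K \subset E^* \subset O$.
\end{theorem}

The closed geodesics are what handles cavities. Grafting an infinitely long cylinder along a closed geodesic pushes it to infinity, and a hole can then be started there without any discontinuity. A theorem of Vorobets will show that every large cavity contains a closed geodesic.

\section{Outline of the proofs}
\label{sect:outline}
In \S \ref{sect:families}, we develop the basic properties of families and prove Theorem \ref{thm:criterion}.

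Theorems \ref{thm:extension} and \ref{thm:repair} are proved in \S \ref{sect:extension} and \S \ref{sect:repair}.

In \S \ref{sect:cavities}, we find closed geodesics in cavities and prove Theorem \ref{thm:AR}.

In \S \ref{sect:structure}, we verify Toru\'nczyk's condition and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

In \S \ref{sect:total}, we prove Theorem \ref{thm:total}.

\section{Families}
\label{sect:families}
\subsection{Lifting paths}
Let $E$ be a family. It is locally compact and metrizable, so it has an {\em exhaustion}, by which we mean a proper continuous function $h:E \to [0,\infty)$. We write $H_k=\{h \leq k\}$. When $P$ is compact, we always arrange that $o(P) \subset H_1$.

A {\em lift} of a path $\gamma$ in $\R^2$ is a path in a fiber which locally differs from $\gamma$ by a translation. There is at most one lift starting at a given $x \in E$. Covering a lift by finitely many charts shows that the set of pairs $(x,\gamma)$ admitting a lift is open, and that the lift depends continuously on the pair. Thus any path in a fiber can be continued to nearby fibers. We record some consequences.

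If $x_n \to x$ and $y_n \to x+v$, with $x_n$ and $y_n$ in the same fiber, then for large $n$
\begin{equation}
\label{eq:aim}
y_n=x_n+v_n \quad \text{with} \quad v_n \to v.
\end{equation}

By applying path lifting to the tracks of a contraction of a disk, we obtain two facts. A closed disk which immerses in $[E_{p_0}]$ immerses in $[E_p]$ for $p$ near $p_0$, and the immersion depends continuously on $p$. An open disk immerses in $[E_p]$ as soon as every path in it from the basepoint, developed into the plane, has a lift starting at $o(p)$.

Let $\ER(x)$ be the supremum of those $t$ for which $v \mapsto x+v$ is defined and injective on $B_t$. Both $r$ and $\ER$ are positive and lower semicontinuous; for $\ER$ this uses that $E$ is Hausdorff. We have $r(x+v) \geq r(x)-|v|$ when $|v|<r(x)$. If $r(x)<\infty$, there is a unit vector $u$ so that $x+tu$, for $t \geq 0$, is defined exactly when $t<r(x)$. We call this an {\em exit segment} of $x$. Along it,
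\begin{equation}
\label{eq:exit}
r(x+tu)=r(x)-t.
\end{equation}
In particular, an exit segment leaves every compact set. Moving along exit segments also shows that $E$ is regular whenever $\min\{r,c\}$ is continuous for some $c>0$.

Closed geodesics continue to nearby fibers as well. Suppose that $x+v_0=x$, where $v_0$ is the primitive period, and let $s$ be a local section through $x$. By \eqref{eq:aim}, $s(p)+v(p)=s(p)$ for a continuous $v(p)$ near $v_0$. Let $n(p)$ be a unit normal to $v(p)$. The map
$$(p,t,y) \mapsto \big(s(p)+y\,n(p)\big)+t\,v(p), \qquad t \in \R/\Z,$$
is a local homeomorphism which is injective on the original circle. So it is an open embedding for $p$ near $\pi(x)$ and $|y|$ small. We call $(p,t,y)$ {\em cylinder coordinates}.

\subsection{Families and maps}
\begin{lemma}
\label{lem:taut}
The projection $\pi:\sE \to \sM$ is a regular family, and hence so is its pullback by any continuous map. The subsets $\sD$, $\sN$ and $\tM$ are closed in $\sM$.
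\end{lemma}
\begin{proof}
Given $(S,s)$, choose a closed disk $D$ in the universal cover of $S$ with a lift $\tilde s$ of $s$ in its interior. Choose $\rho$ so that $\tilde s+\bar B_\rho$ lies in $D^\circ$ and injects into $S$. By Theorem \ref{thm:hooper}, for $S'$ in a neighborhood $\sV$ of $S$ there is an immersion $\iota_{S'}:D \imm S'$ which is injective on $\tilde s+\bar B_\rho$. The map $(S',v) \mapsto \iota_{S'}(\tilde s+v)$ on $\sV \times B_\rho$ is continuous and injective, and it is open by the definition of the topology on $\sE$. The inverses of these maps are our charts. The section $o$ is continuous by Theorem \ref{thm:hooper}(3).

The conditions $r(o)>t$ and $r(o)<t$ say that $\bar B_t \imm S$ and $B_t \not\imm S$, so they are open. Since changing the basepoint is continuous, $r$ is continuous on $\sE$.

It follows that $\sD=\{r(o)=\infty\}$ is closed. If $S$ is compact, take a compact neighborhood of the fiber $S$ in $\sE$. Nearby fibers meet it and miss its frontier, so they are compact. Thus $\sN$ is closed. Finally, $\tM$ is a retract of $\sM$.
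\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $p_n \to p_0$. We check that each generating open set containing $[E_{p_0}]$ contains $[E_{p_n}]$ for large $n$.

If $\iota:D \imm [E_{p_0}]$ with $D$ a closed disk, then there are immersions $\iota_n:D \imm [E_{p_n}]$ converging to $\iota$. If $\iota(u)=o(p_0)$ with $u \in V$, then \eqref{eq:aim} gives $o(p_n)=\iota_n(u+v_n)$ with $v_n \to 0$, so $o(p_n) \in \iota_n(V)$. If $o(p_n) \in \iota_n(K)$ infinitely often, then $o(p_0) \in \iota(K)$, because $K$ is compact and $E$ is Hausdorff.

It remains to show that an open disk $U$ which immerses in infinitely many $[E_{p_n}]$ immerses in $[E_{p_0}]$. Let $\gamma$ be a path in $U$ from the basepoint, and let $\delta>0$ be a lower bound for the radius of $U$ along $\gamma$. Then $r \geq \delta$ along the corresponding lifts in $E_{p_n}$. By continuity, $r \geq \delta$ along any initial part of the lift which exists in $E_{p_0}$. So that lift can always be prolonged by a definite amount, and it exists in full.
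\end{proof}

A regular family therefore defines a continuous map $P \to \sM$. If it has a second continuous section $x$ with $x(p) \in [E_p]$, it defines a continuous map $P \to \sE$. Indeed, $x(p)$ is locally the endpoint of the lift from $o(p)$ of a continuously varying path.

\begin{lemma}
\label{lem:control}
Let $E^*$ be a modification of $E$ supported in $G$, with radius $r^*$. If $x \in E^*$ and $r>r(x)$ on $G \cap E_{\pi(x)}$, then $r^*(x) \leq r(x)$.
\end{lemma}
\begin{proof}
By \eqref{eq:exit}, an exit segment of $x$ in $E$ avoids $G$. So it is also a straight segment of $E^*$ for as long as it remains in $E^*$.
\end{proof}

\begin{lemma}
\label{lem:approx}
Let $P$ be compact, let $f:P \to \sM$ be continuous, and let $E=f^*\sE$. For each $k$, let $E^k$ be a modification of $E$ which contains $H_k$ and is supported in $\{r>k\} \sm H_k$. Then the maps $p \mapsto [E^k_p]$ converge uniformly to $f$.
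\end{lemma}
\begin{proof}
The $E^k$, together with $E^\infty=E$, form a family over $P \times (\N \cup \{\infty\})$. By Lemma \ref{lem:control}, its radius is continuous at the points of $E^\infty$. Apply Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Making holes}
We say that a point $\xi$ {\em persists} in a set $C \subset E$ if, whenever $p_n \to \pi(\xi)$, there are points $\xi_n \in C \cap E_{p_n}$, for large $n$, converging to $\xi$.

\begin{lemma}
\label{lem:persist}
Let $E' \subset E$ be an open set containing the section, with radius $r'$. Suppose that an exit segment of $x$ in $E'$ ends at a point $\xi \in E$ which persists in $E \sm E'$. Then $r'$ is continuous at $x$.
\end{lemma}
\begin{proof}
We have $\xi=x+v$ with $|v|=r'(x)$. If $x_n \to x$, then \eqref{eq:aim} gives $\xi_n=x_n+v_n \notin E'$ with $v_n \to v$. Hence $\limsup r'(x_n) \leq r'(x)$.
\end{proof}

A {\em probe} over a compact set $V \subset P$ consists of a continuous map $\theta:V \times [0,1] \to E$ over $V$ and a continuous function $\tau:V \to [0,1]$ which vanishes on the frontier of $V$. Its {\em roots} are the points $\theta(p,0)$. Its {\em tip} and its {\em trace} are the compact sets
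$$\{\theta(p,\tau(p)): p \in V\} \quad \text{and} \quad \{\theta(p,t): p \in V,~t \leq \tau(p)\}.$$
A point of either set which is not a root lies over the interior of $V$, and so it persists in that set.

A path in $E_{p_0}$ gives a probe over any small compact neighborhood of $p_0$, with $\tau=1$ near $p_0$. To get it, develop the path into the plane and lift it to the nearby fibers, using a local section through either endpoint. We call a collection of probes {\em full} if it is locally finite over $P$ and, at each $p \in P$, some $\tau(p)$ equals $1$.

\begin{lemma}
\label{lem:holes}
\leavevmode
\begin{enumerate}
\item Let $E$ be regular and let $\epsilon:P \to [0,\infty)$ be continuous with $\epsilon<r \circ o$. Then $E^\epsilon=\{r>\epsilon \circ \pi\}$ is regular.
\item Let $E'$ be a regular open subfamily of a family $E$. Take a locally finite collection of probes in $E$ which avoid the section and have their roots outside $E'$. Removing their tips, or their traces, from $E'$ leaves a regular family.
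\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:exit} and the inequality $r(x+v) \geq r(x)-|v|$, the radius of $E^\epsilon$ is $r-\epsilon \circ \pi$. For (2), consider an exit segment of a point $x$ in the new family. If it ends in $E'$, then it ends at a removed point which is not a root, and Lemma \ref{lem:persist} applies. Otherwise the new radius, which is lower semicontinuous and at most $r'$, equals $r'$ at $x$. So it is continuous at $x$.
\end{proof}

\section{Extending families}
\label{sect:extension}
We average the transition functions with Dugundji's operator \cite{Dug51}. We then shrink the charts until they can be glued, in the manner of Whitney and Bruhat \cite{WB59}.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Call two points $x,y$ in one fiber of $\sE_A$ {\em near} if $y=x+v$ with $|v|<\frac12 \min\{\ER(x),\ER(y)\}$. In this case write $y-x=v$. The near pairs form an open neighborhood of the diagonal in the fiber product, and $y-x$ is continuous there. Three pairwise near points satisfy
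\begin{equation}
\label{eq:cocycle}
(y-x)+(z-y)=z-x,
\end{equation}
as one sees in the embedded disk about the point with the largest $\ER$.

A {\em box} is a set $N=\{s(a)+w: a \in C,~|w| \leq \rho\}$, where $C \subset A$ is compact, $s$ is a continuous section defined near $C$, and $0<\rho<\ER \circ s$ on $C$. Its {\em inside} is given by $|w|<\rho$ and $a \in C^\circ$, the interior being taken in $A$. Choose a countable, locally finite collection of boxes $N_\alpha$ whose insides cover $\sE_A$. Call $\alpha$ and $\beta$ {\em adjacent} if $N_\alpha \cap N_\beta \neq \emptyset$. By star refinement, we may assume that for adjacent indices any two points of $N_\alpha \cup N_\beta$ in one fiber are near. We may also assume that $C_0=A$ and $s_0=o$: choose $\rho_0$ small first, and then choose the other boxes fine enough.

For adjacent indices, $v_{\alpha\beta}=s_\alpha-s_\beta$ is defined on a neighborhood of $C_\alpha \cap C_\beta$ in $A$. By \eqref{eq:cocycle}, points $s_\alpha(a)+w \in N_\alpha$ and $s_\beta(a)+w' \in N_\beta$ coincide exactly when the indices are adjacent and $w'=w+v_{\alpha\beta}(a)$.

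Choose a locally finite partition of unity $\{\lambda_i\}$ on $Q \sm A$ and points $a_i \in A$ so that $d(p,a_i) \leq 4d(p,A)$ whenever $\lambda_i(p)>0$. Given a continuous function $v$ on an open set $V \subset A$, the formula $\hat v(p)=\sum_i \lambda_i(p)v(a_i)$ extends $v$ continuously to a neighborhood of $V$ in $Q$. A linear identity between such functions which holds on $V$ continues to hold near $V$.

We now choose open sets $U_\alpha \subset Q$ with $U_\alpha \cap A=C_\alpha^\circ$, so that the following statements hold.
\begin{enumerate}
\item[(a)] For adjacent indices, $\hat v_{\alpha\beta}=-\hat v_{\beta\alpha}$ is defined and continuous on $U_\alpha \cap U_\beta$.
\item[(b)] For pairwise adjacent indices, $\hat v_{\alpha\beta}+\hat v_{\beta\gamma}=\hat v_{\alpha\gamma}$ on $U_\alpha \cap U_\beta \cap U_\gamma$.
\item[(c)] If $\alpha$ and $\gamma$ are adjacent to $\beta$ but not to each other, then there are no $p \in U_\alpha \cap U_\beta \cap U_\gamma$ and $|w| \leq \rho_\beta$ with $|w+\hat v_{\beta\alpha}(p)| \leq \rho_\alpha$ and $|w+\hat v_{\beta\gamma}(p)| \leq \rho_\gamma$.
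\end{enumerate}
Each condition holds on a neighborhood in $Q$ of the corresponding intersection of the compact sets $C_\alpha$. Each index occurs in only finitely many conditions. So it suffices to take $U_\alpha$ inside a small enough neighborhood of $C_\alpha$.

On $\bigsqcup_\alpha U_\alpha \times B_{\rho_\alpha}$, identify $(\alpha,p,w)$ with $(\beta,p,w+\hat v_{\alpha\beta}(p))$ whenever the indices are adjacent and both points exist. By (a)--(c), this is an equivalence relation. It has a closed graph, and the quotient map is open and injective on each piece. So the quotient is Hausdorff. Over $U_0$ it is a family $E$, with section $(0,p,0)$, and it restricts to $\sE_A$ over $A$.

It remains to control the radius. Extend $r|_{\sE_A}$ to a continuous function $\hat r:E \to [0,\infty]$, and let $h$ be an exhaustion of $E$. Consider the compact set $\{h \leq k,~\hat r \leq k\}$. Each of its points $x$ over $A$ is the start of a segment of length less than $\hat r(x)$ which ends in $\{h>k\}$, namely a part of an exit segment. This is an open condition. So it holds at all points of this compact set lying over $\{d(\cdot,A)<\epsilon_k\}$, for some sequence $\epsilon_k$ decreasing to $0$. Replace $E$ by the open set
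$$\bigcup_k \big\{x: h(x)<k \text{ and } d(\pi(x),A)<\epsilon_k\big\},$$
and shrink the base so that the section is retained. The new fiber over $p \notin A$ is $E_p \cap \{h<k\}$, where $k$ is the last index with $d(p,A)<\epsilon_k$. On that fiber the new radius is at most $\hat r$ wherever $\hat r \leq k$. Since $k \to \infty$ as $p$ approaches $A$, the new radius is upper semicontinuous, and hence continuous, at every point of $\sE_A$.
\end{proof}

\section{Repairing families}
\label{sect:repair}
\begin{proof}[Proof of Theorem \ref{thm:repair}]
We cover $\partial O$ by traces of probes, send the visible roots to infinity, and remove the traces.

{\em The probes.} Fix $x \in \partial O$. Orient the path given by the hypothesis toward $x$, and prolong it by a Peano curve filling a small disk about $x$ which misses $K$. Over a small compact neighborhood $V$ of $\pi(x)$, this gives a probe whose trace avoids $K$ and contains a neighborhood of $x$ in $E$.

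If the path starts outside $\bar O$, take $V$ so small that all roots lie outside $\bar O$. If it starts on a closed geodesic, choose cylinder coordinates $(p,t,y)$ about the geodesic, with image in $G$, over an open set $V' \supset V$. Place the roots on the circles $y=0$. The union of these circles over $V$ is a compact set, which we call the {\em wall} of the probe.

Since $\partial O$ is proper over $P$, we can select such probes, indexed by $j$, so that their traces cover $\partial O$ and the sets $V_j$ and $V_j'$ are locally finite in $P$. Let $\Gamma$ be the union of the walls and $\Theta$ the union of the traces. Both are closed and disjoint from $K$.

{\em Grafting.} For each wall, let $y_j$ be the transverse coordinate and $n_j$ the unit normal, so that $dy_j=\langle n_j,dz \rangle$ on each fiber. Choose a continuous function $\chi_j(p,y_j) \geq 0$, with compact support in the cylinder coordinates, which equals $1$ on the wall. Set
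$$w_j=\frac{\chi_j}{|y_j|+d(p,V_j)},$$
extended by zero. This function is finite and continuous off the wall. On the fibers of $E \sm \Gamma$, consider the closed $\R^2$-valued form
$$\omega=dz+\sum_j w_j\, n_j\, dy_j.$$
Its matrix $I+\sum_j w_j n_j n_j^{\mathsf T}$ is symmetric and at least $I$. So in a chart with convex fibers, a primitive $\Psi_p$ of $\omega$ satisfies
$$\langle \Psi_p(z)-\Psi_p(z'),z-z' \rangle \geq |z-z'|^2.$$
We can choose $\Psi_p(z)$ jointly continuous, and then $(p,z) \mapsto (p,\Psi_p(z))$ is an open embedding. These maps are the charts of a modification $E^\dagger=E \sm \Gamma$ supported in $G$. Paths are at least as long in $E^\dagger$ as in $E$. We define $E^*$ to be the open subfamily $O \sm (\Gamma \cup \Theta)$ of $E^\dagger$. It contains $K$.

{\em Regularity.} Let $x \in E^*$ have finite radius, and let $\sigma$ be an exit segment of $x$ in $E^*$. It has finite length in $E$ and lies in the compact set $\bar O \cap E_p$, where $p=\pi(x)$. So it converges to a point $\xi \in \bar O \sm E^*$.

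We claim that $\xi \notin \Gamma$. Otherwise, the walls meet a small disk about $\xi$ in finitely many diameters, and the tail of $\sigma$ lies in one of the open sectors $\Omega$ between them. For these walls, choose the signs of $y_j$ and $n_j$ so that $y_j>0$ on $\Omega$. A primitive of $\omega$ on $\Omega$ has the form
$$\Psi=\Psi_0+\sum_j g_j(y_j)\,n_j,$$
where $\Psi_0$ is bounded near $\xi$ and the sum is over the walls through $\xi$. Since $g_j'=\chi_j/y_j$, we have $g_j(y_j) \to -\infty$ as $y_j \to 0$. A vector $u$ pointing from $\xi$ into $\Omega$ has $\langle n_j,u \rangle>0$ for all these $j$. So $\langle \Psi,u \rangle \to -\infty$ along $\sigma$. This is impossible, because $\Psi \circ \sigma$ is a segment of finite length.

Since $\partial O \subset \Theta$, the point $\xi$ therefore lies in a trace. It is not a root, because every root lies outside $\bar O$ or in $\Gamma$. So $\xi$ persists in $E^\dagger \sm E^*$, and Lemma \ref{lem:persist} shows that the radius of $E^*$ is continuous at $x$.
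\end{proof}

\section{Cavities and the Retract Theorem}
\label{sect:cavities}
\subsection{Closed geodesics in cavities}
In the following result, and only there, translation surfaces are closed and have a finite non-empty set of singular points. A singular point of cone angle $2\pi k$ has multiplicity $k$, and $k=1$ is allowed.

\begin{theorem}[Vorobets {\cite[Theorem 1.3]{Vor}}]
\label{thm:vorobets}
A closed translation surface of area $a$, whose multiplicities sum to $m$, contains a cylinder of closed geodesics with circumference at most $2^{2^{4m}}\sqrt a$ and area at least $a/m$.
\end{theorem}

The open cylinder contains no singular points, and its width is at least $\sqrt a/(m2^{2^{4m}})$.

\begin{lemma}
\label{lem:cavity}
Let $E$ be a regular family with connected fibers over a compact space $P$. Let $H \subset E$ be a compact set containing $o(P)$, and let $R>0$. There is a compact set $H' \subset E$ with the following property. If $W$ is a relatively compact component of some $E_p \sm H$ and $W \not\subset H'$, then $W$ contains a closed geodesic along which $r>R$.
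\end{lemma}
\begin{proof}
Choose $\delta \in (0,1]$ with $\ER \geq \delta$ on $H$. Define compact sets by $H^0=H$ and
$$H^{i+1}=\{x+v: x \in H^i,~r(x) \geq \delta,~|v| \leq \delta/2\}.$$
We will take $H'=H^J$, where $\ell=J\delta/2$ is large in terms of $H$ and $R$.

Let $W$ be a relatively compact component of $E_p \sm H$. Its frontier lies in $H$. An exit segment starting in $W$ must cross this frontier, so $r \geq \delta$ on $\bar W$ by \eqref{eq:exit}. Hence a point $x \in W \sm H'$ cannot be reached from $H$ by a path of length at most $\ell$. It follows that $x+v$ is defined and lies in $W$ for all $|v| \leq \ell$.

If $v \mapsto x+v$ is not injective on $B_{\ell/4}$, then there is a closed geodesic of length less than $\ell/2$ through $x$. It lies in $W$, and $r \geq \ell/2$ along it, so we are done. We may therefore assume that $x+B_{\ell/4}$ is an embedded disk.

By compactness, there is a $k$ independent of $p$ so that $H \cap E_p$ is covered by the interiors of at most $k$ axis-parallel squares of side $\delta/20$ centered in $H$. Enlarge them slightly, by generic amounts, so that no two parallel sides meet. Two squares which meet lie in a common embedded disk, so their boundaries cross at most twice. The union of the squares is thus a subsurface with at most $4k^2$ corners. For $\ell$ large, it misses $x+B_{\ell/4}$.

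Let $W'$ be the closure of the complementary component containing this disk. Then $W' \subset W$ is a compact connected surface of area at least $\pi\ell^2/16$. Its boundary consists of at most $4k^2$ horizontal and vertical edges, each of length less than $1$.

By Stokes' theorem, the top edges of $W'$ have the same total length as the bottom edges, and likewise for the left and right edges. After subdividing, with at most $8k^2$ vertices in all, we can glue tops to bottoms and lefts to rights by translations. Declare all vertices singular. The result is a closed translation surface with $m \leq 8k^2$. For $\ell$ large, Theorem \ref{thm:vorobets} gives a cylinder in it of width greater than $2R+4$. Every point of the former boundary is within distance $1$ of a singular point. So the points of the cylinder within distance $R+1$ of its central geodesic lie in the interior of $W'$. This geodesic is the one we want.
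\end{proof}

\subsection{Proof of the Retract Theorem}
\begin{proof}[Proof of Theorem \ref{thm:AR}]
Let $\sX$ be $\sM$ or $\sN$, and let $A \subset \sX$ be compact. Embed $A$ in $Q$. We will extend the inclusion $A \to \sX$ to a continuous map $g$ on an open neighborhood of $A$ in $Q$.

Let $E$ be the family given by Theorem \ref{thm:extension}. Choose an exhaustion $h$ with $h \leq 1$ on the section over a neighborhood of $A$. Apply Lemma \ref{lem:cavity} to $\sE_A$, with $H=H_{k+1} \cap \sE_A$ and $R=k+1$. We obtain an increasing sequence $N(k)>k+1$ so that the following holds over $A$:
\begin{enumerate}
\item[($*_k$)] Each point $x$ with $N(k) \leq h(x) \leq N(k+1)$ can be joined, in its fiber and avoiding $H_{k+1}$, either to $\{h>N(k+1)\}$ or to a closed geodesic contained in $\{r>k+1\} \sm H_{k+1}$.
\end{enumerate}
The conclusion is an open condition on $x$, and $x$ ranges over a compact set. So ($*_k$) holds over $\{d(\cdot,A) \leq \epsilon_k\}$ for some sequence $\epsilon_k$ strictly decreasing to $0$. We take $\epsilon_1$ so small that $h \leq 1$ on the section over this set. If $\sX=\sN$, we can also require that $o(p)$ be joined in $E_p$ to $\{h>N(k+1)\}$ whenever $d(p,A) \leq \epsilon_k$.

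Let $P=\{p: 0<d(p,A)<\epsilon_1\}$. Let $\kappa:P \to [1,\infty)$ be the piecewise linear function of $d(p,A)$ which takes the value $k$ at distance $\epsilon_k$. Regard it also as a function on $E|_P$, and extend $N$ linearly between the integers. In $E|_P$, put
$$K=\{h \leq \kappa\}, \qquad O=\{h<N(\kappa)\}, \qquad G=\{r>\kappa\} \sm K.$$
Over the points where $k \leq \kappa \leq k+1$, the hypothesis of the Repair Theorem follows from ($*_k$). Let $E^*$ be the resulting regular modification.

The set $\sE_A \cup \{h<\kappa\}$ is a neighborhood of $\sE_A$ in $E$ on which nothing has changed. So $\sE_A \cup E^*$ is a family over $A \cup P$. Suppose that $x_n \in E^*$ tends to $x \in \sE_A$ and $r(x)<\infty$. Then $r(x_n) \to r(x)$ and $\kappa(x_n) \to \infty$, so Lemma \ref{lem:control} gives $r^*(x_n) \leq r(x_n)$ for large $n$. Hence $\sE_A \cup E^*$ is regular, and it defines a continuous extension $g:A \cup P \to \sM$. If $\sX=\sN$, then for $p \in P$ the surface $g(p)$ is a proper open subset of the connected surface $[E_p]$. It is therefore non-compact.

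Now take $A$ to be a compact neighborhood of a point of $\sX$, with interior $U$. Then $g$ retracts the open subset $g^{-1}(U)$ of $Q$ onto $U$. By (F1), $\sX$ is an ANR. It is contractible because it is a cone, so it is an AR. Finally, $\tM$ is a retract of $\sM$.
\end{proof}

\section{The Structure Theorem}
\label{sect:structure}
\subsection{Avoiding the complete surfaces}
\begin{lemma}
\label{lem:nocavity}
Let $S$ be non-compact with $r(o)>3\rho$. Each point outside $o+\bar B_{3\rho}$ lies in a component of $S \sm (o+\bar B_\rho)$ which is not relatively compact.
\end{lemma}
\begin{proof}
If $\bar B_\rho$ embeds, then the complement of its image is connected, and we are done. Otherwise there is a closed geodesic of length at most $2\rho$ through $o$. The parallel closed geodesics at heights $|y| \leq \rho$ sweep out a set $Y$ with $o+\bar B_\rho \subset Y \subset o+\bar B_{3\rho}$. If two of them met, they would coincide and $S$ would be a torus. So $Y$ is an embedded closed cylinder.

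If $S \sm Y$ is connected, then it is not relatively compact. Otherwise it has two components, each bounded by a single closed geodesic. The integral of $dz$ over that geodesic is non-zero, so neither component is relatively compact, by Stokes' theorem.
\end{proof}

\begin{proposition}
\label{prop:Z}
Every map $f$ from a compact metric space $P$ to $\sN$ is a uniform limit of maps to $\sN \sm \sC$.
\end{proposition}
\begin{proof}
Let $E=f^*\sE$ and fix $k \geq 1$. Put $P_R=\{p: r(o(p)) \geq R\}$ for $R \leq \infty$. As $\rho$ grows, the open sets $\{o(p)+v: p \in P,~v \in B_\rho\}$ exhaust the complete fibers. By compactness, there are $\rho$ and a finite $R>\max\{k,3\rho\}$ so that $H_k \cap E_p \subset o(p)+B_\rho$ for all $p \in P_R$.

Let $H'$ be given by Lemma \ref{lem:cavity} for $H_k$ and $R$. Choose $N>k$ larger than the values of $h$ on $H'$ and on the compact set $\{o(p)+v: p \in P_R,~|v| \leq 3\rho\}$. Put
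$$K=H_k, \qquad O=\{h<N\}, \qquad G=\{r>R\} \sm \big(H_k \cup \pi^{-1}(P_R)\big).$$
The hypothesis of the Repair Theorem holds over $P_R$ by Lemma \ref{lem:nocavity}, and elsewhere by Lemma \ref{lem:cavity}. Let $E^k$ be the resulting regular modification.

For $p \in P_R$, the surface $[E^k_p]$ is a proper open subset of $E_p$ with the same charts, so it is incomplete. For $p \notin P_R$, Lemma \ref{lem:control} shows that the radius at its basepoint is less than $R$, so it is again incomplete. Now let $k \to \infty$ and apply Lemma \ref{lem:approx}.
\end{proof}

\subsection{Disjoint approximations}
We say that $S$ is {\em punctured} if there are $\rho>0$ and a path $c:[0,2\pi] \to S$ with velocity $i\rho e^{it}$ so that, for every $t$, the point $c(t)+(-se^{it})$ with $s \geq 0$ is defined exactly when $s<\rho$. Deleting a non-empty finite set from a surface gives a punctured surface. The property is unaffected by scaling or by passing to the universal cover.

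\begin{proposition}
\label{prop:disjoint}
Let $\sX$ be $\sN$ or $\tM$. Every map $f$ from a compact metric space $P$ to $\sX$ is a uniform limit of maps to $\sX$ whose values are all punctured. It is also a uniform limit of maps to $\sX$ whose values are all incomplete and not punctured.
\end{proposition}
\begin{proof}
The case of $\tM$ follows from that of $\sN$ by composing with the universal cover map. By Proposition \ref{prop:Z}, we may assume that $r$ is finite on $E=f^*\sE$. Fix $k$, and choose $\epsilon>0$ so that $r>2\epsilon$ on $H_k$. By Lemma \ref{lem:holes}, $E^\epsilon$ is a regular family of incomplete surfaces.

We claim that $[E^\epsilon_p]$ is not punctured. Suppose that $c$ is a path as in the definition. Since $r>\epsilon$ along the radial segments, they extend in $E_p$ to $s=\rho$. Their endpoints form a path of zero velocity, so they all end at one point $\xi$, and $r(\xi)=\epsilon$. Then $r>\epsilon$ on a deleted neighborhood of $\xi$ in $E_p$. This contradicts \eqref{eq:exit}.

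To obtain punctured surfaces, fix $p_0 \in P$. Follow an exit segment of $o(p_0)$ backward, from the point where $r=\epsilon/2$ to the point where $r=3\epsilon/2$. Over a small neighborhood of $p_0$, this gives a probe contained in $\{r<2\epsilon\}$, with roots outside $E^\epsilon$ and with $\theta(p,1) \in [E^\epsilon_p]$. Take a finite full collection of such probes, and remove their tips from $E^\epsilon$. The result is regular by Lemma \ref{lem:holes}, and each $[E^\epsilon_p]$ has lost a non-empty finite set.

Both families contain $H_k$, so Lemma \ref{lem:approx} completes the proof.
\end{proof}

\subsection{The link}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sX$ be $\sN$ or $\tM$. Rescaling retracts $\sX \sm \{\R^2\}$ onto $\sL \cap \sX$. So $\sL \cap \sX$ is a compact ANR, by Theorem \ref{thm:AR}.

A map from a sphere to $\sL \cap \sX$ extends over the ball as a map to $\sX$. By Proposition \ref{prop:disjoint}, we can approximate the extension by a map which misses the plane, and then rescale into the link. The new boundary map is close to the original one, and hence homotopic to it. So $\sL \cap \sX$ is weakly contractible, and it is an AR.

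Given two maps from a cube to $\sL \cap \sX$, approximate one by punctured surfaces and the other by surfaces which are not punctured, and rescale. The images are disjoint. By (F2), $\sL \cap \sX \cong Q$. The one-point compactification of $\sX$ is the suspension of $\sL \cap \sX$. So by (F3), $\sX$ is homeomorphic to $Q$ minus a point. Proposition \ref{prop:Z}, followed by rescaling, shows that $\sL \cap \sC$ is a $Z$-set in $\sL \cap \sN$.

Now identify $\sD$ with the set of discrete subgroups $\Lambda \subset \C$. Every disk immerses in $\C/\Lambda$. The other generating open sets say that $\Lambda$ meets a given bounded open set, or misses a given compact set. So $\sD$ carries the Chabauty topology. The Weierstrass invariants
$$\Lambda \mapsto \Big(60\sum_{z \in \Lambda \sm \{0\}} z^{-4},~140\sum_{z \in \Lambda \sm \{0\}} z^{-6}\Big)$$
define a homeomorphism $\sD \to \C^2$ taking $\sC$ onto the curve $a^3=27b^2$; see \cite{HP79} and \cite[\S IV.2]{dlH}. Scaling acts by $(a,b) \mapsto (t^{-4}a,t^{-6}b)$, and each non-zero orbit crosses the unit sphere once. The curve meets this sphere in a trefoil. Hence $(\sL \cap \sD,\sL \cap \sC) \cong (\bS^3,T)$.

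The link $\sL$ is the union of the closed sets $\sL \cap \sN$ and $\sL \cap \sD$, which meet in $\sL \cap \sC$. So $\sL \cong Q \cup_T \bS^3$, and the theorem follows from \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The set $\{\ER \geq t\}$ is a closed cone over $\sL$, so the first sentence follows from (F3). After scaling, two incomplete surfaces become points of $Q \sm T \subset \sL$. By (F4) and (F5), some homeomorphism of $Q$ fixes $T$ pointwise and takes one of these points to the other. Extend it by the identity on $\bS^3$, and then over the cone.
\end{proof}

\section{The total space}
\label{sect:total}
By Lemma \ref{lem:taut}, $\sE$ is locally homeomorphic to $\sM \times \R^2$. So $\sE$ is an ANR and $X=\sE_\sN$ is a $Q$-manifold. By Proposition \ref{prop:Z} and (F5), $\sE_\sC$ is a $Z$-set in $X$. Let $\Delta=o(\sN) \subset X$.

In the next proof we create a puncture at a prescribed place. The device is the one which shows that the space of non-empty finite subsets of a connected manifold is weakly contractible.

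\begin{lemma}
\label{lem:bridge}
The space $X \sm \Delta$ is weakly contractible.
\end{lemma}
\begin{proof}
A map from a sphere $P$ to $X \sm \Delta$ gives a regular family $E$ with connected fibers and a second section $x$ disjoint from $o$. After a homotopy off the $Z$-set $\sE_\sC$, we may assume that $r$ is finite. We deform the map to a constant through regular families in which the two sections stay in one component.

Choose $\epsilon>0$ so that $x(p) \in [E^\epsilon_p]$ for all $p$. The families $E^{t\epsilon}$, for $t \in [0,1]$, deform $E$ to $E^\epsilon$. Choose $\rho>0$ so that the disks $o(p)+\bar B_{5\rho}$ and $x(p)+\bar B_{5\rho}$ are embedded, disjoint, and contained in $E^\epsilon$, for all $p$.

{\em Two punctures.} In each fiber of $E$, there is a path from $\{r<\epsilon\}$ to $o+\rho$ which avoids $o$ and $x$. These paths give a finite full collection of probes in $E$ which avoid both sections, have roots outside $E^\epsilon$, and satisfy $\theta(p,1)=o(p)+\rho$. Choose a similar collection for $x+\rho$. Replace each $\tau$ by $t\tau$, remove the tips from $E^\epsilon$, and let $t$ increase from $0$ to $1$. By Lemma \ref{lem:holes}, applied over $P \times [0,1]$, this is a homotopy. At its end, $o+\rho$ and $x+\rho$ are missing from every fiber. Keep these two points removed, and let $t$ return to $0$. We arrive at $E^\epsilon \sm \{o+\rho,~x+\rho\}$. Only finite sets were removed from the fibers, so no component was disconnected.

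{\em A bridge.} For $s \in [0,\rho]$, slit the two disks along $[\rho,\rho+s]$, glue them crosswise, and delete the ends of the slits. In other words, replace the two copies of $B_{4\rho}$ by the double cover of $B_{4\rho} \sm \{\rho,\rho+s\}$ on which $\sqrt{(z-\rho)(z-\rho-s)}$ is defined. This gives a family over $P \times [0,\rho]$ which starts with the previous one. Its radius, truncated at $\rho$, equals $\min\{|z-\rho|,|z-\rho-s|,\rho\}$ over $\bar B_{3\rho}$, and equals $\min\{r-\epsilon,\rho\}$ elsewhere. So the family is regular. When $s=\rho$, every fiber contains the same connected double cover $\Sigma$, with the two sections at the two points above $0$.

{\em Removing the rest.} The complement of the two closed disks of radius $4\rho$ in $E_p$ is connected. Take a path in it from $\{r<\epsilon\}$ to $o+5\rho$. Continue radially to $o+4\rho$, and then once around the circle of radius $4\rho$. Lifting from the final endpoint, we get a finite full collection of probes which avoid $\Sigma$, have roots outside $E^\epsilon$, and cover this circle. Choose a similar collection for $x$. Replace each $\tau$ by $t\tau$, remove the traces, and let $t$ increase from $0$ to $1$. By Lemma \ref{lem:holes}, this is a homotopy. At its end, the component of the basepoint is exactly $\Sigma$ in every fiber.
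\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Consider $q:X \to \bS^2$. The preimage of $\R^2$ is homeomorphic to $\sN \times \R^2$, with $q$ as the second projection. The preimage of $\bS^2 \sm \{0\}$ is $X \sm \Delta$. So $q$ is a weak homotopy equivalence over these two open sets and over their intersection. It is therefore a weak homotopy equivalence, and hence a homotopy equivalence. By (F6),
$$X \times [0,1) \cong \bS^2 \times Q \times [0,1).$$

We now verify the hypothesis of (F7). Let $A \subset X$ be compact, and choose $c>0$ so that every surface in $\pi(A)$ has $\ER>c$. By (F5), the identity is properly homotopic to a map $g$ with values in $P=X \sm \sE_\sC$. Over $P$ we have a regular family $E$ with finite radius and with two sections $o$ and $x$, which may meet. Using a partition of unity, choose a continuous $\epsilon:P \to (0,\infty)$ with $x(p) \in [E^\epsilon_p]$, and deform $E$ to $E^\epsilon$. Choose a full collection of probes which avoid both sections, have roots outside $E^\epsilon$, and end at points $o(p)+v$ with $|v|<c$. Remove their tips gradually, as before. At the end, every surface has $\ER<c$. We have obtained a homotopy from $g$ to a map missing $A$.

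This homotopy only replaces a surface by an open subsurface containing both marked points. To see that it is proper, suppose that $S_n' \subset S_n$ are such subsurfaces and that $(S_n',x_n)$ converges in $X$. Since $\ER(S_n) \geq \ER(S_n')$, we may pass to a subsequence with $S_n \to S \in \sN$. There is an open disk $U$ which immerses in $S_n'$ for large $n$, so that $x_n$ is the image of a point $u_n$ and $u_n$ converges in $U$. Then $U$ immerses in $S_n$, and hence in $S$. By Theorem \ref{thm:hooper}(3), $(S_n,x_n)$ converges in $X$. As $g$ is proper, so is the homotopy. Thus (F7) gives $X \cong \bS^2 \times Q \times [0,1)$.

The first coordinate of this homeomorphism is a homotopy equivalence $X \to \bS^2$. After a reflection if necessary, it is homotopic to $q$. The space $\sE$ is the union of the closed sets $X$ and $\sE_\sD$, which meet in the $Z$-set $\sE_\sC$. This gives the stated description of $\sE$ for one embedding of $\sE_\sC$. Any two homotopic proper maps into $\bS^2 \times Q \times [0,1)$ are properly homotopic, as one sees by interpolating linearly in the last coordinate. So by (F4), all embeddings allowed in the statement give homeomorphic spaces.
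\end{proof}

\end{document}
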